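\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ac}[1]{{#1}^{\mathrm{ac}}}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Curves, gradings, and the local isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

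\begin{abstract}
When is every nonzero function on a germ of a scheme detected by an arc
centered at the closed point? De Fernex, Ein, and Ishii proved that this happens
for homogeneous germs, reduced algebraic germs, and hypersurface germs. We give
a short direct proof of their theorem over an arbitrary field, in which the
hypersurface case is deduced from the other two. We also show by an example that
a later extension of the theorem to Noetherian germs is incorrect.
\end{abstract}

\maketitle

\section{Introduction}

Arcs have served as a probe for singularities since the work of Nash
\cite{Nas95}. In \cite{dFEI18}, de Fernex, Ein, and Ishii took up a question of
Hauser, the \emph{local isomorphism problem}. Its embedded form asks whether a
closed subgerm must be the whole germ as soon as the two have the same schemes
of jets centered at the closed point. They defined the \emph{arc closure} of an
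ideal and showed that the answer is positive exactly when the zero ideal of the
local ring $R$ of the germ is arc closed. Their main theorem
\cite[Theorem~5.8]{dFEI18} establishes this for graded local algebras and, among
algebras essentially of finite type, for reduced rings and hypersurface rings.

The graded case has a very short proof in \cite{dFEI18}, which we keep. For the
other two cases, $R$ is presented there as the quotient of a regular ring by an
integrally closed ideal $\fb$, and four kinds of closure are compared:
\[
\ac\fb = \bigcap_{m \in \N} \fb^{m\text{-}\mathrm{jc}}
\subset \fb^{\mathrm{jsc}} \subset \overline{\fb}
\]
\cite[Propositions~3.12, 4.11, 4.12]{dFEI18}. The last inclusion relies on the
theorem that divisorial valuations determine integral closure, and on Cohen's
structure theorem. The only other approach we know of is that of Mallory
\cite{Mal20}, who uses closures of modules and Matlis duality and states the
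result for all Noetherian local algebras with separable residue field. That
statement is false, as we show in Section~\ref{s:noetherian}, so the proof to
compare with is the original one.

Our proof writes down, for each nonzero $g \in R$, an arc along which $g$ does
not vanish. If $R$ is reduced, a branch of a curve will do. If $R = S/(f)$, we
apply the reduced case to the domain $S[f/g]$. This gives an arc along which $f$
vanishes to higher order than $g$, and truncating it brings us to the graded
case. The comparison of closures is not needed, and neither are jet support
closures, integral closures of ideals, the valuative criterion, or Cohen's
theorem. The deepest geometric input is the normalization of a curve. The
argument also covers inseparable residue fields, for which the original one
needs an additional step (Remark~\ref{r:inseparable}).

The simplification lies in this route, and the individual devices are known.
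The arc attached to a grading, and its use on truncated power series, come from
the proofs of \cite[Theorem~5.8(a) and Proposition~3.12]{dFEI18}.
Lemma~\ref{l:curve} is the algebraic curve selection lemma, of which we include
the classical proof. Adjoining $f/g$ is the first step in the standard proof of
Krull's theorem that a normal domain is an intersection of valuation rings
\cite[Theorem~10.4]{Mat86}, and testing integral dependence along curves goes
back to Lejeune-Jalabert and Teissier \cite{LJT08}.

\section{The local isomorphism problem and arc closure}

Throughout, $k$ is an arbitrary field, and homomorphisms are homomorphisms of
commutative $k$-algebras. Let $(R,\fm)$ be a local $k$-algebra, and let $o$ be
the closed point of $X = \Spec R$.

For $m \in \N \cup \{\infty\}$, the $m$-jet scheme $X_m = \Spec R_m$ comes with
universal Hasse--Schmidt derivations $D_i \colon R \to R_m$. Its defining
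property is that, for every $k$-algebra $A$, the formula
\begin{equation}
\label{eq:universal}
\alpha(g) = \sum_{0 \le i < m+1} \varphi(D_i(g))\, t^i
\end{equation}
gives a bijection between homomorphisms $\varphi \colon R_m \to A$ and
homomorphisms $\alpha \colon R \to A[[t]]/(t^{m+1})$, where $t^\infty = 0$; see
\cite{Voj07}. We view $R_m$ as an $R$-algebra through $D_0$. The fiber of $X_m$
over $o$ is $X_m^o = \Spec R_m/\fm R_m$. For an ideal $\fa \subset R$, the
elements $D_i(g)$ with $g \in \fa$ generate the ideal $\fa_m$ of $V(\fa)_m$ in
$X_m$.

\begin{defi}[\cite{dFEI18}]
The germ $(X,o)$ has the \emph{embedded local isomorphism property} if the only
closed subgerm $(Y,o)$ with $Y_m^o = X_m^o$ for all $m \in \N \cup \{\infty\}$
is $(X,o)$ itself. The \emph{arc closure} of an ideal $\fa \subset R$ is
\[
\ac\fa := \{ g \in R \mid D_i(g) \in \fa_\infty + \fm R_\infty
\text{ for all } i \ge 0 \},
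\]
and $\fa$ is \emph{arc closed} if $\ac\fa = \fa$.
\end{defi}

\begin{defi}
A \emph{local arc} of $R$ is a homomorphism $\alpha \colon R \to A[[t]]$, with
$A$ any $k$-algebra, such that $\alpha(\fm) \subset (t)$. It \emph{detects} an
element $g \in R$ if $\alpha(g) \ne 0$.
\end{defi}

The following restatement of the definition (cf.\ \cite[Lemma~3.3]{dFEI18}) is
all that we need to know about arc closure.

\begin{lem}
\label{l:detect}
An element $g \in R$ lies outside $\ac{(0)}$ if and only if some local arc
detects it.
\end{lem}

\begin{proof}
In \eqref{eq:universal} with $m = \infty$, the arc $\alpha$ is local exactly
when $\varphi$ kills $\fm R_\infty$. So if every $D_i(g)$ is in $\fm R_\infty$,
no local arc detects $g$. Otherwise, take for $\varphi$ the quotient map
$R_\infty \to R_\infty/\fm R_\infty$.
\end{proof}

\section{Local arcs}

We give three constructions of arcs, the third being a combination of the first
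two.

\begin{lem}
\label{l:graded}
Let $G = \bigoplus_{n \ge 0} G_n$ be a graded $k$-algebra. There is an injective
homomorphism $\rho \colon G \to G[[t]]$ which sends
$G_+ = \bigoplus_{n \ge 1} G_n$ into $(t)$.
\end{lem}

\begin{proof}
Set $\rho(\sum g_n) = \sum g_n t^n$, where $g_n \in G_n$.
\end{proof}

The second construction uses three textbook facts. A flat local homomorphism is
injective \cite[Theorems~7.2 and 7.5]{Mat86}. In a Noetherian domain, every
nonzero nonunit lies in a prime of height one \cite[Theorem~13.5]{Mat86}.
Finally, the normalization of a one-dimensional local domain essentially of
finite type over a field is a finite extension, and its localizations at maximal
ideals are discrete valuation rings (\cite[Corollary~13.13]{Eis95} and
\cite[Theorem~11.2]{Mat86}).

\begin{lem}
\label{l:curve}
Let $(R,\fm)$ be a local algebra essentially of finite type over $k$. Every
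element $g \in R$ which is not nilpotent is detected by a local arc.
\end{lem}

\begin{proof}
Local arcs pull back along local homomorphisms, which allows two reductions.
First, let $L$ be an algebraic closure of $R/\fm$, and let $R'$ be the
localization of $R \otimes_k L$ at the kernel of the natural map
$R \otimes_k L \to L$. Since $R \to R'$ is flat and local, it is injective, so
$g$ is not nilpotent in $R'$. Replacing $k$ and $R$ by $L$ and $R'$, we may
assume that $R/\fm = k$ and that $k$ is algebraically closed. Second, replace
$R$ by $R/\fp$, where $\fp$ is maximal among the primes not containing $g$. Now
$R$ is a domain, $g \ne 0$, and every nonzero prime contains $g$.

If $\fm = 0$, take the arc $R = k \subset k[[t]]$. Otherwise $\fm$ is the union
of the primes of height one. These are minimal over $(g)$, so there are finitely
many of them, and by prime avoidance $\fm$ is one of them. Thus $\dim R = 1$.
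Localizing the normalization of $R$ at a maximal ideal, we get a discrete
valuation ring $V$ dominating $R$. Its residue field is finite over $k$, hence
equal to $k$. Expansion in powers of a uniformizer gives an injective local arc
$R \subset V \hookrightarrow k[[t]]$.
\end{proof}

\begin{lem}
\label{l:principal}
Let $(S,\fn)$ be a normal local domain essentially of finite type over $k$. Let
$f \in \fn$ and $g \in S \setminus (f)$. Then the class of $g$ is detected by a
local arc of $S/(f)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:curve}, we may assume that $f \ne 0$. Put $z = f/g$. The ideal
$(\fn,z)$ of the domain $S[z]$ is proper. Indeed, otherwise
\[
1 = a_0 + a_1 z + \dots + a_d z^d
\quad\text{with } a_0 \in \fn \text{ and } a_1,\dots,a_d \in S,
\]
and dividing by $(1-a_0)z^d$ shows that $1/z = g/f$ is integral over $S$. As $S$
is normal, this would give $g \in (f)$.

Let $B$ be the localization of $S[z]$ at a maximal ideal containing $(\fn,z)$.
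By Lemma~\ref{l:curve}, there is a local arc $\beta \colon B \to A[[s]]$ such
that $\beta(g)$ is nonzero, say of order $e$. Since $\beta(z) \in (s)$, we have
\[
\beta(f) = \beta(z)\beta(g) \in (s^{e+1}).
\]
Hence $\beta$ induces a homomorphism from $S/(f)$ to the graded algebra
$G = A[s]/(s^{e+1})$, which sends the maximal ideal into $G_+$ and does not kill
$g$. Its composition with the map $\rho$ of Lemma~\ref{l:graded} is the required
arc.
\end{proof}

\section{The embedded local isomorphism property}

We can now prove \cite[Theorem~5.8]{dFEI18}.

\begin{thm}
\label{t:main}
Let $k$ be any field, and let $(R,\fm)$ be a local $k$-algebra satisfying one of
these conditions:
\begin{enumerate}
\item
$R$ has an $\N$-grading as a $k$-algebra for which $\fm = R_+$;
\item
$R$ is reduced and essentially of finite type over $k$;
\item
$R$ is the quotient of a regular ring $S$, essentially of finite type over $k$,
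by a principal ideal $(f)$.
\end{enumerate}
Then $\ac{(0)} = (0)$ in $R$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:detect}, we have to detect each nonzero element of $R$ by a
local arc. This is done by Lemma~\ref{l:graded} in case~(a) and by
Lemma~\ref{l:curve} in case~(b). In case~(c), localizing $S$ at the preimage of
$\fm$ does not change $S/(f)$. A regular local ring is a normal domain
\cite[Theorem~19.4]{Mat86}, so Lemma~\ref{l:principal} applies.
\end{proof}

The geometric form of the theorem, \cite[Corollary~5.9]{dFEI18}, follows at
once.

\begin{cor}
For $R$ as in Theorem~\ref{t:main}, the germ $(\Spec R,o)$ has the embedded
local isomorphism property. This covers homogeneous germs, as well as the germ
at any point of a reduced $k$-scheme of finite type or of a hypersurface in a
smooth $k$-variety.
\end{cor}

\begin{proof}
Let $Y \subset X = \Spec R$ be defined by $\fa \subset \fm$. If
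$Y_\infty^o = X_\infty^o$, then $\fa_\infty \subset \fm R_\infty$, and so
$\fa \subset \ac{(0)} = (0)$.
\end{proof}

\begin{rmk}
\label{r:inseparable}
The field extension in Lemma~\ref{l:curve} is what takes care of imperfect
ground fields. In \cite[Proposition~4.12]{dFEI18}, arcs are obtained by
identifying the completion of a discrete valuation ring with $K[[t]]$, where $K$
is its residue field. To define an arc over $k$, this identification must be
$k$-linear, and that cannot always be arranged without extending $k$. For
instance, take $k[x]_{(x^p-a)}$, where $k$ has characteristic $p$ and
$a \in k \setminus k^p$. Since $a^{1/p} \in K$, a $k$-linear identification
would turn the uniformizer $x^p - a$ into a $p$-th power.
\end{rmk}

\begin{rmk}
The argument of \cite{dFEI18} applies to any proper integrally closed ideal
$\fb = (f_1,\dots,f_r)$ of a local domain $(S,\fn)$ essentially of finite type
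over $k$, and so does ours. For $g \notin \fb$, adjoin all the fractions
$z_i = f_i/g$. If $1$ belonged to $(\fn,z_1,\dots,z_r)$, clearing denominators
would give an equation of integral dependence of $g$ over $\fb$. The rest of the
proof of Lemma~\ref{l:principal} is unchanged.
\end{rmk}

\section{The Noetherian case revisited}
\label{s:noetherian}

This section plays no role in the proof of Theorem~\ref{t:main}. It explains why
the theorem cannot be obtained from a general statement about Noetherian rings.
Whether such a statement holds is asked in
\cite[Problems~5.6 and 5.10]{dFEI18}. According to \cite[Theorem~1.1]{Mal20},
every proper ideal of a Noetherian local $k$-algebra is arc closed if the
residue field is separable over $k$. The next example contradicts this, and
answers both problems in the negative.

\begin{prop}
\label{p:counterexample}
Suppose that $k$ has characteristic zero, and set
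\[
u = x^4 - xy^2, \qquad v = y^4 - x^2y, \qquad
R = k[x,y]/\big((u,v) + (x,y)^6\big).
\]
Then the zero ideal of the Artinian local algebra $R$ is not arc closed, and
$(\Spec R,o)$ does not have the embedded local isomorphism property.
\end{prop}

\begin{proof}
Let $F = 2x^5 + 2y^5 - 5x^2y^2$, so that $\partial_x F = 10u$ and
$\partial_y F = 10v$.

We first check that $F \ne 0$ in $R$. Let $\ell \colon k[x,y] \to k$ be the
linear form which adds up the coefficients of $x^5$, $y^5$, and $x^2y^2$. The
only monomial multiples of $u$ or $v$ involving any of these three monomials are
$xu = x^5 - x^2y^2$ and $yv = y^5 - x^2y^2$. Hence $\ell$ vanishes on
$(u,v) + (x,y)^6$, whereas $\ell(F) = -1$.

Now let $m \in \N \cup \{\infty\}$, and let
$\alpha \colon R \to A[[t]]/(t^{m+1})$ be a homomorphism sending $\fm$ into
$(t)$. Lift $\alpha(x)$ and $\alpha(y)$ to $\xi,\eta \in tA[[t]]$. The series
$F(\xi,\eta)$ has no constant term, and
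\[
\frac{d}{dt}F(\xi,\eta)
= 10\,u(\xi,\eta)\,\xi' + 10\,v(\xi,\eta)\,\eta' \in (t^{m+1}).
\]
Since the characteristic is zero, $F(\xi,\eta) \in (t^{m+1})$, that is,
$\alpha(F) = 0$. Taking for $\varphi$ in \eqref{eq:universal} the quotient map
$R_m \to R_m/\fm R_m$, we find that all the $D_i(F)$ lie in $\fm R_m$. Thus
$F \in \ac{(0)}$, and the proper closed subscheme $V(F)$ of $X = \Spec R$
satisfies $V(F)_m^o = X_m^o$ for every $m$.
\end{proof}

The polynomial $F$ is a variant of the familiar example $x^5 + y^5 + x^2y^2$ of
a function lying outside its Jacobian ideal. By Saito's theorem \cite{Sai71},
every complex isolated hypersurface singularity which is not quasi-homogeneous
has this property. It is well known that such functions give nonzero elements
with zero differential in Artinian algebras. We have not seen the consequence
for arc closures recorded.

\begin{rmk}
The faulty step in \cite{Mal20} is Lemma~4.3. Let $A = R_\infty/\fm R_\infty$,
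let $\lambda \colon R \to A[[t]]$ be the universal local arc, and let
$I \subset \fm$ be an ideal. The proof of that lemma applies the universal
property of the arc space of $R/I$ to the map
\[
R/I \longrightarrow (R/I) \otimes_R A[[t]] = A[[t]]/\lambda(I)A[[t]].
\]
The target is the quotient by the series in $\lambda(I)$, and not by their
coefficients. So this map need not be an arc, and the universal property does
not apply. Since the argument of \cite{Mal20} passes to Artinian quotients and
then invokes this lemma, it does not prove cases (b) and (c) of
Theorem~\ref{t:main} either.
\end{rmk}

The proof of Proposition~\ref{p:counterexample} recovers a series from its
derivative, so it does not address the following question.

\begin{problem}
Let $k$ be a perfect field of positive characteristic. Is there an Artinian
local $k$-algebra whose zero ideal is not arc closed?
\end{problem}

\begin{thebibliography}{dFEI18}

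\bibitem[dFEI18]{dFEI18}
T.~de Fernex, L.~Ein, and S.~Ishii,
\emph{Jet closures and the local isomorphism problem},
J. Algebra \textbf{501} (2018); arXiv:1704.07494.

\bibitem[Eis95]{Eis95}
D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem[LJT08]{LJT08}
M.~Lejeune-Jalabert and B.~Teissier,
\emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), 781--859.

\bibitem[Mal20]{Mal20}
D.~Mallory,
\emph{Triviality of arc closures and the local isomorphism problem},
J. Algebra \textbf{544} (2020). Our references are to the version
arXiv:1811.12577.

\bibitem[Mat86]{Mat86}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge Studies in Advanced Mathematics, vol.~8,
Cambridge University Press, 1986.

\bibitem[Nas95]{Nas95}
J.~F. Nash, Jr.,
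\emph{Arc structure of singularities},
Duke Math. J. \textbf{81} (1995), 31--38.

\bibitem[Sai71]{Sai71}
K.~Saito,
\emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen},
Invent. Math. \textbf{14} (1971), 123--142.

\bibitem[Voj07]{Voj07}
P.~Vojta,
\emph{Jets via Hasse--Schmidt derivations},
in Diophantine geometry, CRM Series, vol.~4, Ed. Norm., Pisa, 2007, 335--361.

\end{thebibliography}

\end{document}
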